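\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}[1]{\langle #1\rangle}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}~}

\title{Completeness of the Many-Worlds Calculus by Cutting Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Many-Worlds Calculus of Chardonnet, de Visme, Valiron and Vilmart is
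a graphical language with both pairing and branching, in which each wire
is labeled by the set of worlds where it is in use. We give a short proof
that the language is universal, and its equational theory complete, over
any commutative semiring.

The proof rewrites diagrams without keeping track of their labels. Every
wire can then be cut, and every generator absorbed by the loose ends. What
remains is a list of weighted matrix positions, which we add up.
\end{abstract}

\maketitle

\section{Introduction}

A graphical language is complete when any two diagrams with the same
meaning can be rewritten into each other. Completeness is usually proved
through a normal form, and the length of the proof depends mostly on how
hard it is to compose two normal forms. It therefore pays to choose a
normal form with as few connections as possible.

\topic{Pairing, Branching and Worlds}
In the Many-Worlds Calculus~\cite{MW}, two parallel wires may hold the two
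components of a pair, or the two branches of a choice. A diagram comes
with a finite set of worlds, and each wire is labeled by the worlds in
which it is enabled. The diagram denotes a matrix over a commutative
semiring, obtained as a sum over its worlds. Depending on the semiring,
this models non-deterministic, probabilistic or quantum branching. The
main theorem of~\cite{MW} states that two diagrams denote the same matrix
exactly when the equational theory identifies them.

\topic{The Existing Proof and Objective of the Paper}
The proof in~\cite{MW}, which is the only one we know of, draws the matrix
as a network of contractions and scalars. This network sits between two
diagrams that distribute the input and output types into sums of units.
One has to show that these two diagrams are suitably invertible and
compatible with reassociation, multiply networks while following their
worlds, push a network through a parallel composition, and normalize each
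generator. Our objective is to do without all of these computations.

\topic{Contributions}
Our proof rests on two observations.
\begin{enumerate}
\item The labels can carry all the correlations between wires, so a normal
form needs no connection between its boundary wires. It is enough to end
each of them with the syntax tree of its type, and to add one floating
scalar per world.
\item To disconnect a diagram, we only need to know that \emph{some}
labeling exists after each step. At this level of precision, the syntax
tree of a type can be created and cancelled as if it were an isomorphism
with the empty object.
\end{enumerate}
The whole argument is in Section~\ref{sec:induced}, and it uses no result
of~\cite{MW}. The preceding sections recall the calculus. We write its
axioms as terms, and Remark~\ref{rem:source} explains how our list relates
to the pictures of~\cite{MW}.

\section{The Many-Worlds Calculus}

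We fix a commutative semiring $R$.

\subsection{The Unlabeled Language}
Types are given by
$A,B::=\zero\mid\one\mid A\otimes B\mid A\oplus B$. An object is a list
$\cA=A_1\parallel\dots\parallel A_m$ of types, and $\varnothing$ is the
empty list. We write $X^n$ for $n$ parallel copies of an object or diagram
$X$. Diagrams are built with $\circ$ and $\parallel$ from identities,
swaps, cups $A\parallel A\to\varnothing$, caps
$\varnothing\to A\parallel A$, and the following \emph{nodes}, where
$n\geq0$ and $s\in R$:
\[
\begin{array}{llll}
\text{Tensor} & T:A\parallel B\to A\otimes B,\qquad
&\text{Contraction} & C_n:A^n\to A,\\
\text{Plus} & P:A\parallel B\to A\oplus B,
&\text{Scalar} & [s]:A\to A,\\
\text{Unit} & U:\varnothing\to\one.
\end{array}
\]
They form a self-dual compact closed colored PROP, so wires may be bent and
crossed freely. Bending all the boundary wires of $D:\cA\to\cB$ gives its
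\emph{mirror} $D^\tr:\cB\to\cA$. Mirroring reverses $\circ$ and preserves
$\parallel$. A closed diagram $\beta:\varnothing\to\varnothing$ can be
moved anywhere; for instance
$D'\circ(D\parallel\beta)=(D'\circ D)\parallel\beta$.

A \emph{context} is a diagram with one hole,
$K\hole{-}=D_2\circ(-\parallel\id)\circ D_1$. Mirroring is an example of a
context.

\subsection{Adding Worlds Labeling}
A \emph{labeling} of a diagram over a finite set $W$ of worlds assigns a
subset of $W$ to each wire, under two constraints:
\begin{itemize}
\item all the legs of a Tensor, or of a Scalar, have the same label;
\item the output label of a Plus, or of a Contraction, is the disjoint
union of its input labels. In particular the output of $C_0$ is labeled
$\emptyset$.
\end{itemize}
The morphisms $\cA\to\cB$ of the calculus are the labeled diagrams, over
all finite $W$. We only compose labeled diagrams over a common $W$ and
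with matching labels. The world-agnostic composition of~\cite{MW} will not
be needed.

Given $f$ over $W$ and a function $p:V\to W$, replacing each label $w$ by
$p^{-1}(w)$ yields a labeled diagram $p^*f$ over $V$. When $p$ is an
inclusion we write $f|_V$.

\section{Semantics of the Many-Worlds Calculus}

Each type has a finite basis:
\[
|\zero|=\emptyset,\qquad |\one|=\{*\},\qquad
|A\otimes B|=|A|\times|B|,\qquad |A\oplus B|=|A|\sqcup|B|.
\]
Let $\widehat A=|A|\sqcup\{\bullet\}$, where $\bullet$ means ``disabled'',
and let $\widehat\cA=\widehat{A_1}\times\dots\times\widehat{A_m}$. In a
world $a$, the \emph{allowed values} of a wire of type $A$ and label $w$
are the elements of $|A|$ if $a\in w$, and only $\bullet$ otherwise.

A morphism $f:\cA\to\cB$ over $W$ has, in each world $a\in W$, a matrix
$\sem f_a$ over $R$ indexed by $\widehat\cB\times\widehat\cA$. It is
computed by reading $\circ$ as the matrix product and $\parallel$ as the
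Kronecker product. The matrix of a generator vanishes outside the allowed
values, and on these it is as follows.
\begin{itemize}
\item Identities, swaps, cups and caps are the usual Kronecker deltas.
\item A node whose legs are all disabled is $1$.
\item Otherwise, $T$ forms the pair of its inputs, $U$ is the basis vector
$*$, $P$ is the injection of its enabled input, $C_n$ is the identity from
its enabled input to its output, and $[s]$ is multiplication by $s$.
\end{itemize}
The semantics of $f$ is
\[
\sem f=\sum_{a\in W}\sem f_a .
\]
This is the world-agnostic semantics of~\cite{MW}, written in the canonical
bases, with the block of each world padded by zeros. Note that
$\sem{p^*f}_a=\sem f_{p(a)}$.

\section{The Equational Theory}

The relation $\equiv$ is the equivalence generated by two groups of
axioms. All of them apply inside any labeled context, hence also in
mirrored form.

\topic{Equations with a Fixed World Set}
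In the following equations, all wires carry one arbitrary label:
\begin{gather}
T\circ T^\tr\equiv\id_{A\otimes B},\qquad
T^\tr\circ T\equiv\id_A\parallel\id_B,\tag{T}\label{T}\\
U\circ U^\tr\equiv\id_\one,\qquad
U^\tr\circ U\equiv\id_\varnothing,\tag{U}\label{U}\\
\id_\zero\equiv[0],\tag{Z}\label{Z}\\
[1]\equiv\id,\qquad [s]\circ[t]\equiv[st],\qquad
T\circ([s]\parallel\id)\equiv[s]\circ T\equiv T\circ(\id\parallel[s]).
\tag{S}\label{S}
\end{gather}
For $n\geq0$, pairwise disjoint labels $w_1,\dots,w_n$, and a node $g$
with $k$ inputs:
\begin{gather}
\id_A\equiv C_n\circ C_n^\tr,\tag{C}\label{C}\\
C_n^\tr\circ g\equiv g^n\circ\pi\circ(C_n^\tr)^k.\tag{N}\label{N}
\end{gather}
In \eqref{C} the inner wires are labeled by the $w_i$. Equation \eqref{N}
is the naturality of the contraction. Its outputs are labeled by the
$w_i$, and the $i$-th copy of $g$ has the labels of $g$ intersected with
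$w_i$. The permutation $\pi$ joins output $i$ of the $j$-th contraction to
input $j$ of the $i$-th copy of $g$.

\topic{Equations with Side-Effects on World Sets}
Let $K$ be a context labeled over $W$.
\begin{itemize}
\item \emph{Renaming.} $f\equiv p^*f$ for every bijection $p$.
\item \emph{Annihilation due to Scalars.} If $f$ contains a Scalar $[0]$
labeled $w$, then $f\equiv f|_{W\setminus w}$.
\item \emph{Annihilation due to Plus.} If $P^\tr\circ P$ has inputs labeled
$w,v$ and outputs labeled $w',v'$, then
\[
K\hole{P^\tr\circ P}\equiv K|_V\hole{\id\parallel\id},
\qquad V=W\setminus\big((w\cap v')\cup(v\cap w')\big).
\]
\item \emph{Splitting due to Scalars} and \emph{Splitting due to Plus.}
Let the hole lie on a wire labeled $w$. Let $p:W'\to W$ replace each world
of $w$ by two copies, so that $p^{-1}(w)=w_0\sqcup w_1$. With the two inner
branches labeled $w_0$ and $w_1$,
\[
K\hole{[s+t]}\equiv(p^*K)\hole{C_2\circ([s]\parallel[t])\circ C_2^\tr},
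\qquad
K\hole{\id_{A\oplus B}}\equiv(p^*K)\hole{P\circ P^\tr}.
\]
\end{itemize}

\begin{rem}[Relation to the Original Presentation]\label{rem:source}
The axioms appear in~\cite{MW} as pictures, and these were missing from the
copy of the article we worked from. Our list is therefore a reconstruction
and has not been compared with the pictures. The text
of~\cite[Sections~5 and~6]{MW} describes the five equations with
side-effects, equation \eqref{C} (its sixth axiom), naturality (its last
two rows), and the presence of one axiom specific to $\zero$. The
elementary equations \eqref{T}, \eqref{U}, \eqref{S} and the exact form of
\eqref{Z} come from recollection and from the semantics.

The proof uses nothing beyond the list. It remains valid if one adds any
equations that hold in each world, as all the fixed-world axioms
of~\cite{MW} do. Remark~\ref{rem:orientation} shows that it does not
matter in which direction naturality is stated for $U$, $T$ and $P$.
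\end{rem}

\begin{prop}[Soundness]\label{prop:sound}
If $f\equiv g$, then $\sem f=\sem g$.
\end{prop}

\begin{proof}
The fixed-world equations hold in each world. Indeed, $T$, $U$ and $C_n$
are bijections on allowed values, scalars commute with all matrices, and an
enabled wire of type $\zero$ has no allowed value. Both sides of \eqref{N}
act as $g$ in a world of some $w_i$, and as $1$ in the other worlds.

Renaming reorders the sum $\sum_a\sem f_a$. For the other equations, note
that the matrix of $K\hole h$ in a world is linear in that of $h$. The
annihilations remove terms that are zero, either because of the scalar $0$
or because an injection is followed by the opposite projection. In the
remaining worlds $P^\tr\circ P$ acts as the identity. The splittings
replace a term by two terms with the same sum, since
$(s+t)\,\id=s\,\id+t\,\id$ and since the projectors on the two summands of
$A\oplus B$ add up to the identity.
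\end{proof}

\section{Induced Equations}\label{sec:induced}

A \emph{bubble} is a closed diagram $b_s=U^\tr\circ[s]\circ U$. We write
$b_s(w)$ when its wires are labeled $w$.

\begin{lem}[Bubbles]\label{lem:bubbles}
Over a fixed world set:
\begin{enumerate}
\item[(a)] $b_s(w_1\sqcup\dots\sqcup w_n)\equiv
b_s(w_1)\parallel\dots\parallel b_s(w_n)$ for all $n\geq0$;
\item[(b)] $b_s(w)\parallel b_t(w)\equiv b_{st}(w)$ and
$b_1(w)\equiv\id_\varnothing$;
\item[(c)] $[s]\equiv\id_A\parallel b_s(w)$ on a wire of type $A$ and
label $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \eqref{C}, then \eqref{N} to the three nodes of the bubble:
\[
b_s\equiv U^\tr\circ C_n\circ C_n^\tr\circ[s]\circ U
\equiv(U^\tr)^n\circ[s]^n\circ U^n .
\]
(b) We have
$b_s\parallel b_t=U^\tr\circ[s]\circ U\circ U^\tr\circ[t]\circ U$, so both
claims follow from \eqref{U} and \eqref{S}.

\noindent
(c) By \eqref{T} and \eqref{S},
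$[s]\parallel\id_\one\equiv T^\tr\circ[s]\circ T\equiv\id_A\parallel[s]$.
Hence $[s]\equiv[s]\parallel(U^\tr\circ U)\equiv\id_A\parallel b_s$.
\end{proof}

\subsection{Forgetting the Labels}

\begin{defi}
For unlabeled diagrams $D,D':\cA\to\cB$, we write $D\red D'$ if, for every
context $K$, every labeling of $K\hole D$ is $\equiv$-equivalent to some
labeling of $K\hole{D'}$, possibly over another world set.
\end{defi}

The relation $\red$ is reflexive and transitive. Since contexts compose, it
is preserved by $\circ$, $\parallel$ and mirroring. An equation gives an
instance of $\red$ whenever it applies to every labeling of its left-hand
side. This is the case for \eqref{N} and for Lemma~\ref{lem:bubbles}(c).

\begin{defi}
The \emph{tree} $\tau_A:\varnothing\to A$ of a type is defined by
\[
\tau_\zero=C_0,\qquad \tau_\one=U,\qquad
\tau_{A\otimes B}=T\circ(\tau_A\parallel\tau_B),\qquad
\tau_{A\oplus B}=P\circ(\tau_A\parallel\tau_B).
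\]
For an object, we set
$\tau_\cA=\tau_{A_1}\parallel\dots\parallel\tau_{A_m}$.
\end{defi}

\begin{lem}[Cutting]\label{lem:cut}
For every type $A$ and every $n\geq0$:
\[
\textup{(a)}\ \ \id_A\red\tau_A\circ\tau_A^\tr,\qquad
\textup{(b)}\ \ \tau_A^\tr\circ\tau_A\red\id_\varnothing,\qquad
\textup{(c)}\ \ C_n^\tr\circ\tau_A\red\tau_A^n .
\]
\end{lem}

\begin{proof}
Write $\tau_A=g\circ\tau$, where $g$ is the root node and
$\tau=\tau_{A_1}\parallel\dots\parallel\tau_{A_k}$ with $k\in\{0,2\}$. We
first check that
\begin{equation}\label{eq:root}
\id\red g\circ g^\tr\qquad\text{and}\qquad g^\tr\circ g\red\id .
\end{equation}
For $T$ and $U$, these are \eqref{T} and \eqref{U}. For $P$, they are
splitting and annihilation due to Plus. For $C_0$ on the type $\zero$, the
second relation is \eqref{N} with $n=k=0$. For the first, put a Scalar
$[0]$ on the wire by \eqref{Z}, annihilate its worlds, and remove it by
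\eqref{Z}. The wire is now labeled $\emptyset$, so \eqref{C} applies with
$n=0$.

The three claims follow by induction on $A$. In each line, the first step
is \eqref{eq:root} or \eqref{N}, and the second is the induction
hypothesis:
\begin{align*}
\id_A&\red g\circ g^\tr
 \red g\circ\tau\circ\tau^\tr\circ g^\tr=\tau_A\circ\tau_A^\tr,\\
\tau^\tr\circ g^\tr\circ g\circ\tau
 &\red\tau^\tr\circ\tau\red\id_\varnothing,\\
C_n^\tr\circ g\circ\tau
 &\red g^n\circ\pi\circ(C_n^\tr)^k\circ\tau
 \red g^n\circ\pi\circ(\tau_{A_1}^n\parallel\dots\parallel\tau_{A_k}^n)
 =\tau_A^n.\qedhere
\end{align*}
\end{proof}

\begin{prop}[Disconnection]\label{prop:disconnect}
For every diagram $D:\cA\to\cB$, there is a parallel composition $\beta$ of
bubbles such that $D\red(\tau_\cB\circ\tau_\cA^\tr)\parallel\beta$.
\end{prop}

\begin{proof}
Cutting the input wires gives $D\red D\circ\tau_\cA\circ\tau_\cA^\tr$. It
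is thus enough to show that
\[
D\circ\tau_\cA\red\tau_\cB\parallel\beta\quad\text{for some }\beta .
\]
Bubbles move freely, so this property is preserved by $\circ$ and
$\parallel$, and we only have to check the generators. For identities,
swaps, $U$, $T$ and $P$, it is an equality with $\beta$ empty. For a
Scalar, it is Lemma~\ref{lem:bubbles}(c). The remaining three follow from
Lemma~\ref{lem:cut}:
\begin{align*}
\mathrm{cap}
 &\red\big(\id\parallel(\tau_A\circ\tau_A^\tr)\big)\circ\mathrm{cap}
 =\tau_A\parallel\tau_A &&\text{by (a),}\\
\mathrm{cup}\circ(\tau_A\parallel\tau_A)
 &=\tau_A^\tr\circ\tau_A\red\id_\varnothing &&\text{by (b),}\\
C_n\circ\tau_A^n
 &\red\tau_A\circ\tau_A^\tr\circ C_n\circ\tau_A^n
 \red\tau_A\circ(\tau_A^\tr\circ\tau_A)^n\red\tau_A
 &&\text{by (a), mirrored (c), (b).}\qedhere
\end{align*}
\end{proof}

\subsection{Normal Form}

We now look at the labels again.

\begin{lem}\label{lem:labels}
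The labelings of $\tau_A$ over $W$ are in bijection with the functions
$x:W\to\widehat A$. The tree labeled by $x$ has output label
$\{a\mid x(a)\neq\bullet\}$, and denotes the basis vector $x(a)$ in the
world $a$. Applying $p^*$ replaces $x$ by $x\circ p$.
\end{lem}

\begin{proof}
By induction on $A$. The tree $C_0$ has a single labeling, and
$\widehat\zero=\{\bullet\}$. A labeling of $U$ is a subset of $W$, that is,
a function to $\{*,\bullet\}$. A labeling of $\tau_{A\otimes B}$ is a pair
of functions to $\widehat A$ and $\widehat B$ that differ from $\bullet$ on
the same worlds, that is, a function to $\widehat{A\otimes B}$. A labeling
of $\tau_{A\oplus B}$ is a pair that differ from $\bullet$ on disjoint sets
of worlds, that is, a function to $\widehat{A\oplus B}$. In each case the
other claims are read off the root node.
\end{proof}

Fix $\cA$ and $\cB$, and let $E=\widehat\cB\times\widehat\cA$ be the set of
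matrix positions. By Lemma~\ref{lem:labels}, a labeling of
$\tau_\cB\circ\tau_\cA^\tr$ over $W$ is a function $e:W\to E$. Given also
weights $\lambda:W\to R$, let $F(e,\lambda)$ be this labeled diagram in
parallel with one bubble $b_{\lambda(a)}(\{a\})$ for each $a\in W$. The
matrix $\sem{F(e,\lambda)}_a$ has $\lambda(a)$ at position $e(a)$ and zeros
elsewhere. Therefore
\begin{equation}\label{eq:entries}
\sem{F(e,\lambda)}(z)=\sum_{a\,:\,e(a)=z}\lambda(a)
\qquad\text{for all }z\in E .
\end{equation}

\begin{defi}[Normal Form]
For a matrix $\Lambda:E\to R$, we set $N(\Lambda)=F(\id_E,\Lambda)$.
\end{defi}

\subsection{Universality and Uniqueness of the Normal Form}

\begin{thm}[Universality]\label{thm:universal}
Every matrix $\Lambda:E\to R$ is the semantics of exactly one normal form,
namely $N(\Lambda)$.
\end{thm}

\begin{proof}
Equation \eqref{eq:entries} gives $\sem{N(\Lambda)}=\Lambda$ for all
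$\Lambda$.
\end{proof}

\subsection{Completeness}

\begin{thm}[Completeness]\label{thm:complete}
Let $f,g:\cA\to\cB$ be morphisms over arbitrary finite world sets. Then
$\sem f=\sem g$ if and only if $f\equiv g$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, we show that
$f\equiv N(\sem f)$.

By Proposition~\ref{prop:disconnect}, $f$ is equivalent to a labeling of
$(\tau_\cB\circ\tau_\cA^\tr)\parallel\beta$ over some set $W$. Break the
bubbles into bubbles with singleton labels by Lemma~\ref{lem:bubbles}(a).
By Lemma~\ref{lem:bubbles}(b), multiply those that share a world, and give
a bubble $b_1$ to each world that has none. We obtain
$f\equiv F(e,\lambda)$ for some $e$ and $\lambda$.

Two moves are available on diagrams of this form.
\begin{itemize}
\item \emph{A world of weight $0$ can be deleted.} Annihilation due to
Scalars removes the world and leaves a bubble $b_0(\emptyset)$. This bubble
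disappears by Lemma~\ref{lem:bubbles}(a) with $n=0$.
\item \emph{A world $a$ of weight $s+t$ can be replaced by two worlds
$a_0,a_1$ at the same position, of weights $s$ and $t$.} Splitting due to
Scalars replaces $e$ by $e\circ p$, leaves the other bubbles unchanged, and
turns the bubble of $a$ into
\[
U^\tr\circ C_2\circ([s]\parallel[t])\circ C_2^\tr\circ U
\equiv b_s(\{a_0\})\parallel b_t(\{a_1\}),
\]
where we used \eqref{N} on the two Units.
\end{itemize}
We apply both moves backwards. With the first, we add a world of weight $0$
at each position outside the image of $e$. With the second, we merge worlds
at the same position until $e$ is a bijection. Renaming along $e$ gives
$f\equiv N(\Lambda)$ for some $\Lambda$. Finally $\Lambda=\sem f$, by
soundness and Theorem~\ref{thm:universal}.
\end{proof}

\begin{exa}
Take a closed loop of type $\one\oplus\one$, enabled in a single world.
Cutting it splits this world in two. The two trees then cancel, leaving the
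empty diagram over two worlds. Each world receives the weight $1$, and
merging them gives the bubble $b_{1+1}$, as expected for the trace of the
identity.
\end{exa}

\begin{rem}[Direction of Naturality]\label{rem:orientation}
For $g\in\{U,T,P\}$, one may prefer to state naturality as
$C_n\circ g^n\equiv g\circ C_n^k\circ\pi^{-1}$. The proof of
\eqref{eq:root} for these nodes does not use naturality, so we then get
\[
g^\tr\circ C_n
\red g^\tr\circ C_n\circ g^n\circ(g^\tr)^n
\red g^\tr\circ g\circ C_n^k\circ\pi^{-1}\circ(g^\tr)^n
\red C_n^k\circ\pi^{-1}\circ(g^\tr)^n .
\]
The mirror of this relation is what Lemma~\ref{lem:cut} needs. For $g=U$
the three steps are fixed-world equations, so they also give the labeled
form of \eqref{N} used for bubbles.
\end{rem}

\section{Comparison with Other Approaches}

\subsection{The Original Normal Form}
The calculus and both theorems are due to Chardonnet, de Visme, Valiron and
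Vilmart~\cite{MW}, as is the idea of giving a normal form one world per
matrix entry. Their diagrams $\mathrm{iso}_\cA$ also unfold a type, and
they remark that cups and caps can be defined by recursion on types, which
is close to Lemma~\ref{lem:cut}(a).

The difference is that $\mathrm{iso}_\cA$ spreads the basis over separate
wires, which must be connected by a matrix network and rearranged at each
composition. The tree $\tau_\cA$ has no inputs, and the basis appears only
in its labelings. Matrix products and Kronecker products are thus never
computed diagrammatically: the splitting and annihilation axioms perform
them on the world set, which the relation $\red$ lets us ignore.

\subsection{Proof Nets and Categories with Biproducts}
Parts (a) and (b) of Lemma~\ref{lem:cut} are analogues of identity
expansion and cut elimination in linear logic~\cite{LL}, and worlds
resemble the weights of additive proof nets~\cite{PN}. Semantically,
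cutting a wire inserts a resolution of the identity, as in the matrix
calculus of compact closed categories with biproducts~\cite{AC}. Abramsky
and Duncan~\cite{AD} and Duncan~\cite{Du} normalize proof nets for such
categories by writing sums as collections of slices. In our setting all the
slices share one underlying diagram, so that this diagram can be reduced on
its own.

\subsection{The Tensor-Plus Calculus}
The authors of~\cite{MW} have since introduced a language without world
labels and proved it complete~\cite{TP}. That theorem concerns a different
syntax and different axioms. Our argument does not apply to it as it
stands, because a disconnected diagram without labels cannot record
correlations between its wires.

\section{Conclusion}
Completeness of the Many-Worlds Calculus comes down to three facts about
trees: they can be created, cancelled and copied. These facts disconnect
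any diagram, after which it only remains to add the weights of worlds that
sit at the same matrix position. It would be interesting to know whether
the same method gives a complete theory for mixed states, a question raised
in~\cite{MW}.

\begin{thebibliography}{9}

\bibitem{AC}
S.~Abramsky and B.~Coecke.
A categorical semantics of quantum protocols.
In \emph{Proceedings of LICS 2004}, pages 415--425, 2004.

\bibitem{AD}
S.~Abramsky and R.~Duncan.
A categorical quantum logic.
\emph{Mathematical Structures in Computer Science}, 16(3), 2006.
arXiv:quant-ph/0512114.

\bibitem{MW}
K.~Chardonnet, M.~de Visme, B.~Valiron, and R.~Vilmart.
The Many-Worlds Calculus.
\emph{Logical Methods in Computer Science}, 21(2:13), 2025.
arXiv:2206.10234.

\bibitem{TP}
K.~Chardonnet, M.~de Visme, B.~Valiron, and R.~Vilmart.
The Tensor-Plus Calculus.
arXiv:2512.21965, 2025.

\bibitem{Du}
R.~Duncan.
Generalised proof-nets for compact categories with biproducts.
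arXiv:0903.5154, 2009.

\bibitem{LL}
J.-Y.~Girard.
Linear logic.
\emph{Theoretical Computer Science}, 50(1), 1987.

\bibitem{PN}
J.-Y.~Girard.
Proof-nets: the parallel syntax for proof-theory.
In \emph{Logic and Algebra}. Marcel Dekker, 1996.

\end{thebibliography}

\end{document}
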